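\documentclass[12pt]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ban}{{\rm Ban}^{\infty}}
\newcommand{\hm}{{\rm hom}}
\newcommand{\ev}{{\rm ev}}

\title{Submultiplicative norms on section rings:\\ optimal rates and arbitrary linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
By a theorem of Finski, a submultiplicative norm on the section ring of an ample line bundle is subexponentially close to a sup-norm once its Fubini-Study metric is continuous.
We bound the gap between the two norms by a Dini-type sum of the gaps between the Fubini-Study metrics. The bound has the optimal order for every regular speed of convergence that is at least logarithmic.
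For positive metrics we also treat smaller speeds, and obtain a polynomial gap in the bounded case.
We then extend the classification of submultiplicative norms to all graded linear series of all line bundles, and determine exactly when it holds uniformly.

\tableofcontents

\section{Introduction}\label{sect_intro}

Let $L$ be a holomorphic line bundle on a connected compact complex manifold $X$ of dimension $n \geq 1$, with \textit{section ring}
\[
R(X, L) := \oplus_{k \geq 0} R_k, \qquad R_k := H^0(X, L^{\otimes k}).
\]
A graded norm $N = (N_k)_{k \geq 1}$, $N_k = \| \cdot \|_k$, is \textit{submultiplicative} when $\| fg \|_{k+l} \leq \| f \|_k \| g \|_l$ for all $f \in R_k$, $g \in R_l$.
The model example is the sup-norm $\ban(h)$ of a bounded metric $h$ on $L$, given by $\| f \|_{\infty, h} := \sup_X |f|_h$.
Conversely, a submultiplicative norm defines the \textit{Fubini-Study metrics}
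\begin{equation}\label{eq_fs}
|l|_{FS(N_k)} := \inf \big\{ \| s \|_k : s(x) = l \big\}, \quad l \in L_x^{\otimes k},
\qquad
FS(N) := \inf_{k} FS(N_k)^{\frac{1}{k}},
\end{equation}
and one always has $\ban(FS(N)) \leq N$.

Suppose that $L$ is ample and that $FS(N)$ is bounded. We consider the two non-negative gaps
\[
D_k(N) := \sup_X \log \frac{FS(N_k)}{FS(N)^k},
\qquad
E_k(N) := \sup_{f \in R_k \setminus \{0\}} \log \frac{\| f \|_k}{\| f \|_{\infty, FS(N)}}.
\]
A bound on $D_k$ provides one good section at each point of $X$, whereas a bound on $E_k$ controls all sections.
The metric $FS(N)$ is continuous exactly when $D_k(N) = o(k)$, cf. \cite[Lemma 3.3]{FinSubm}.
The main theorem of Finski \cite[Theorem 1.1]{FinSubm}, later extended by him to singular varieties \cite{FinBig}, can therefore be written as
\begin{equation}\label{eq_finski}
D_k(N) = o(k) \quad \Longrightarrow \quad E_k(N) = o(k).
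\end{equation}
It gives no rate. Our first result supplies one.

\begin{thm}\label{thm_rate}
Let $L$ be ample and let $N$ be a submultiplicative norm on $R(X, L)$ with bounded $FS(N)$.
Let $\delta : \nat^* \to [1, +\infty[$ be non-decreasing, with $D_m(N) \leq \delta(m)$ for all large $m$.

a) There are a constant $C_n$, depending only on $n$, and a constant $C$, independent of $k$, such that
\[
E_k(N) \leq C + C_n \sum_{m = 1}^{k} \frac{\delta(m) + \log m}{m}, \qquad k \in \nat^*.
\]

b) If $FS(N)$ is smooth with positive curvature, then for some $C$ independent of $k$,
\[
E_k(N) \leq C \sum_{m = 1}^{k} \frac{\delta(m)}{m}, \qquad k \in \nat^*.
\]
\end{thm}

Taking $\delta(m) = o(m)$ recovers (\ref{eq_finski}).
For $0 < \beta < 1$, the bound $D_k = O(k^{\beta})$ gives $E_k = O(k^{\beta})$.
For $A \geq 1$, the bound $D_k = O(\log^A k)$ gives $E_k = O(\log^{A+1} k)$.
In the setting of b), bounded $D_k$ forces a polynomial ratio between $N_k$ and the sup-norm.

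The extra logarithm in the second example might look like a defect of the method. It is not: the whole sum is needed, on every projective manifold.

\begin{thm}\label{thm_sharp}
Let $L$ be very ample. Let $\delta : \nat^* \to [1, +\infty[$ be non-decreasing, and assume that $\delta(m)/m$ is non-increasing and tends to $0$.

a) There is a submultiplicative norm $N$, with continuous $FS(N)$, such that for all $k \geq 2$,
\[
D_k(N) \leq 2 \delta(k), \qquad E_k(N) \geq \sum_{m = 1}^{k} \frac{\delta(m)}{m}.
\]

b) There are $c > 0$ and a submultiplicative norm $N$, with smooth positive $FS(N)$, such that $D_k(N) \leq 2\delta(k)$ for large $k$, and $E_k(N) \geq \frac{1}{4} \delta(m) \log (ck/m)$ whenever $1 \leq m \leq ck$.
\end{thm}

\begin{rem}
a) Theorem \ref{thm_rate}a) is thus optimal, up to a constant factor, for every such $\delta$ with $\delta(m) \geq \log m$.
Theorem \ref{thm_rate}b) is optimal among positive metrics for $\delta(m) \asymp \log^A m$, $A \geq 0$ (take $m \approx \sqrt{k}$), and for $\delta(m) = m^{\beta}$ (take $m \approx ck/2$).
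In particular, the estimate $E_k = O(D_k + \log k)$ is false.

b) One range is not settled here. If $\delta(m) = o(\log m)$ and $FS(N)$ is not smooth and positive, we obtain $E_k = O(\log^2 k)$, and we do not know whether this can be lowered to $O(\sum_{m \leq k} \delta(m)/m)$.
\end{rem}

We now drop all positivity assumptions.
Let $X$ be an irreducible reduced compact complex space and $L$ any line bundle on it. Let $W = \oplus W_k \subset R(X, L)$ be a \textit{graded linear series}, that is, a graded subalgebra with $W_0 = \comp \neq W$.
Only degrees with $W_k \neq 0$ are considered.
For a submultiplicative norm $N$ on $W$, formula (\ref{eq_fs}) with $s \in W_k$ defines a metric $FS(N)$ that may be zero or infinite at some points. All sections from $W$ of positive degree vanish where it is infinite, and we omit these points in the definition of $\ban(FS(N))$.

The \textit{logarithmic relative spectrum} of two norms $M$, $M'$ on a space $V$ of dimension $r$ is
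\[
\lambda_j(M, M') := \sup_{\dim V' = j} \; \inf_{w \in V' \setminus \{0\}} \log \frac{M'(w)}{M(w)}, \qquad j = 1, \ldots, r,
\]
where $V'$ runs over subspaces of $V$.
Following \cite{FinSubm}, we write $N \sim_p N'$ if $(\frac{1}{r} \sum_j |\lambda_j(N_k, N'_k)|^p)^{1/p} = o(k)$, where $r = \dim W_k$. We write $N \sim N'$ if $\max_j |\lambda_j(N_k, N'_k)| = o(k)$.

\begin{thm}\label{thm_series}
Let $N$ be a submultiplicative norm on a graded linear series $W$, with $N \geq \ban(h_0)$ for some continuous metric $h_0$ on $L$.
Then for every $\epsilon > 0$,
\[
\# \big\{ j : \lambda_j \big( \ban_k(FS(N)), N_k \big) > \epsilon k \big\} = o(\dim W_k).
\]
If also $N \leq \ban(h_1)$ for some continuous $h_1$, then $N \sim_p \ban(FS(N))$ for all $p \in [1, +\infty[$.
\end{thm}

\begin{rem}
a) For $W = R(X, L)$, the $p$-equivalence is due to Finski when $L$ is ample \cite[Theorem 1.3]{FinSubm} and when $L$ is big \cite{FinBig}. In \cite{FinBig} it is stated with the lower semicontinuous regularization of $FS(N)$.
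Volumes of unit balls of sup-norms on general linear series are computed in \cite{FinKI}.
For the analogous results on filtrations, see Rees \cite{Rees} and Boucksom-Jonsson \cite{BJ}.

b) The lower bound cannot be omitted, since $N_k = e^{-k^2} \ban_k(h_0)$ has $\ban(FS(N)) = 0$.
The upper bound cannot be omitted from the last assertion unless $W$ is finitely generated, see Remark \ref{rem_upper}.
\end{rem}

It remains to decide when the uniform equivalence $\sim$ holds.
Let $Z$ be the set of characters $\chi : W \to \comp$, with the topology of pointwise convergence.
We define the \textit{homogenization} $N^{\hm}$ and the \textit{gauge} $\rho_N : Z \to [0, +\infty]$ by
\[
\| f \|^{\hm}_k := \lim_{j \to \infty} \| f^j \|_{jk}^{\frac{1}{j}},
\qquad
\rho_N(\chi) := \sup_{k \geq 1} \; \sup_{f \in W_k \setminus \{0\}} \Big( \frac{|\chi(f)|}{\| f \|_k} \Big)^{\frac{1}{k}}.
\]

\begin{thm}\label{thm_unif}
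Let $N$ be a submultiplicative norm on a graded linear series $W$ such that $N^{\hm}$ is a norm. The following conditions are equivalent.

1) The algebra $W$ is finitely generated, and $\rho_N$ is finite and continuous.

2) Every submultiplicative norm $N'$ on $W$ with $(N')^{\hm} = N^{\hm}$ satisfies $N' \sim N^{\hm}$.
\end{thm}

When $X$ is projective, $L$ is semiample and $W = R(X, L)$, we have $N^{\hm} = \ban(FS(N))$, and 1) says that $FS(N)$ is continuous and nowhere zero, see Section \ref{sect_char}.
So (\ref{eq_finski}) extends to semiample line bundles, and no weaker condition on the metric $FS(N)$ implies its conclusion.
Theorem \ref{thm_unif} also shows that there is no such statement for a section ring that is not finitely generated.

Let us describe the proofs.
The argument of \cite{FinSubm} uses tensor norms and holomorphic extension, and works with one fixed degree at a time.
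We instead divide a section of degree $k$ by sections of degree proportional to $k$, using Skoda's theorem, and then iterate. Each dyadic scale contributes one block of the sum in Theorem \ref{thm_rate}.
Iterated Skoda division was used by Siu \cite[(1.8.4)]{Siu} to prove effective finite generation; here it is run at varying scales and with control of an arbitrary submultiplicative norm.

Theorem \ref{thm_series} rests on the Chebyshev transform of Witt Nystr\"om \cite{WN}, which Chen-Maclean \cite{CM} applied to relative spectra.
Theorem \ref{thm_unif} uses holomorphic functional calculus, as Fang \cite{Fang} did over non-Archimedean fields, and an open mapping argument as in Bost \cite[Appendix A]{Bost}.
Both proofs compare $N$ with $N^{\hm}$ directly, which answers a question raised at the end of \cite[\S 3.4]{FinSubm}.

Section \ref{sect_prel} collects the tools. Theorems \ref{thm_rate} and \ref{thm_sharp} are proved in Section \ref{sect_speed}, and Theorems \ref{thm_series} and \ref{thm_unif} in Section \ref{sect_series}.

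\textbf{Notation.}
A metric is a family of norms on the fibers, so $e^t h$ multiplies lengths by $e^t$.
It is \textit{bounded} if it lies between two continuous metrics.
For $f \in R_k$, the length $|f|_h$ is taken with respect to $h^k$. We write $\| f \|_{\infty}$ for $\| f \|_{\infty, h}$ when $h$ is clear.
The letter $C$ denotes positive constants independent of the degree, which may change from line to line.

\section{Preliminaries}\label{sect_prel}

In Section \ref{sect_peak} we interpret $D_k$ through peak sections. Section \ref{sect_div} recalls Skoda's theorem, and Section \ref{sect_char} relates Fubini-Study metrics to Gelfand theory.

\subsection{Fubini-Study metrics and peak sections}\label{sect_peak}

For a bounded metric $h$ on an ample line bundle $L$, definition (\ref{eq_fs}) gives
\[
\max_{\| s \|_k \leq 1} |s(x)|_h = \frac{h^k}{FS(N_k)}(x).
\]
Hence $FS(N_k) \leq e^t h^k$ if and only if
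\begin{equation}\label{eq_peak}
\text{for each } x \in X \text{ there is } s \in R_k \text{ with } \| s \|_k \leq 1 \text{ and } |s(x)|_h \geq e^{-t}.
\end{equation}
For $h = FS(N)$, this is the condition $D_k(N) \leq t$.

\begin{lem}\label{lem_ident}
Let $N \geq \ban(h)$ be submultiplicative, and assume that (\ref{eq_peak}) holds for all large $k$ with $t = t_k = o(k)$.
Then $FS(N) = h$, this metric is continuous, and $D_k(N) \leq t_k$ for these $k$.
\end{lem}
\begin{proof}
We have $h^k \leq FS(N_k)$ for all $k$, and $FS(N_k) \leq e^{t_k} h^k$ for large $k$. So the continuous metrics $FS(N_k)^{1/k}$ converge uniformly to $h$, which is their infimum.
\end{proof}

\subsection{Division with $L^2$-estimates}\label{sect_div}

Here $X$ is a projective manifold with a smooth volume form $dV$ of total mass $1$.
We denote by $\theta$ the first Chern form of $K_X$ for the metric induced by $dV$.

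\begin{thm}[{Skoda \cite{Skoda}, see \cite[Chapter VIII, \S 9]{Dem}}]\label{thm_skoda}
Let $Q$, $F$ be line bundles on $X$, and let $g_1, \ldots, g_r \in H^0(X, Q)$ have no common zeros. Let $h_g$ be the metric on $Q$ with $\sum |g_i|^2_{h_g} = 1$.
Let $h_F$ be a smooth metric on $F$ with
\begin{equation}\label{eq_curv}
c_1(F, h_F) \geq (n+1) c_1(Q, h_g) + \theta.
\end{equation}
Then each $f \in H^0(X, Q \otimes F)$ can be written as $f = \sum g_i u_i$, with $u_i \in H^0(X, F)$ and
\[
\sum_i \int_X |u_i|^2_{h_F} \, dV \leq (n+1) \int_X |f|^2_{h_g h_F} \, dV.
\]
\end{thm}

This is Skoda's theorem for the surjection $\mathcal{O}_X^{\oplus r} \to Q$, twisted by $F \otimes K_X^{-1}$.
Its usual form has the curvature factor $q + \epsilon$ and the constant $1 + q/\epsilon$, where $q = \min(n, r-1)$; we took $\epsilon = n + 1 - q$.
It is essential below that the constant does not depend on $r$.

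The successive divisions will be summed by the following lemma.

\begin{lem}\label{lem_rec}
Let $k_1 \geq q \geq 2$ be integers and let $\gamma : \nat^* \to [0, +\infty[$ be non-decreasing.
Assume that real numbers $\Lambda_k$ satisfy $\Lambda_k \leq \Lambda_{k-m} + \gamma(m)$ for all $k \geq k_1$, where $m = \lfloor k/q \rfloor$.
Then
\[
\Lambda_k \leq \max_{j < k_1} \Lambda_j + 2q \sum_{j = 1}^{k} \frac{\gamma(j)}{j}, \qquad k \in \nat^*.
\]
\end{lem}
\begin{proof}
For $k \geq k_1$ we have $k - m \geq m \geq k/(2q)$. So $\sum_{k-m < j \leq k} \gamma(j)/j \geq \gamma(m)/(2q)$, and we conclude by induction on $k$.
\end{proof}

\subsection{Characters and homogenization}\label{sect_char}

Let $N$ be a submultiplicative norm on a graded linear series $W$.
The completion $A_N$ of $W$ for the norm $|f_0| + \sum_{k \geq 1} \| f_k \|_k$ is a commutative unital Banach algebra.
Its characters have norm $1$, so they form the compact set $K := \{ \rho_N \leq 1 \} \subset Z$.
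By Gelfand's spectral radius formula,
\begin{equation}\label{eq_gelf}
\| f \|_k^{\hm} = \max_{\chi \in K} |\chi(f)|, \qquad f \in W_k.
\end{equation}
Applying the definition of $\rho_N$ to powers of $f$, we get
\begin{equation}\label{eq_gauge}
|\chi(f)| \leq \rho_N(\chi)^k \, \| f \|_k^{\hm} \qquad \text{if } \rho_N(\chi) < +\infty.
\end{equation}
Since $N^{\hm} \leq N$, it follows that $\rho_N$ and $N^{\hm}$ determine each other.
The gauge is lower semicontinuous. It satisfies $\rho_N(t \chi) = |t| \rho_N(\chi)$ for the action of $t \in \comp^*$ given by $(t\chi)(f) = t^k \chi(f)$, $f \in W_k$.

Elements of $W$ are holomorphic functions on the total space of $L^*$, so each $\xi \in L^*$ defines a character $\ev_{\xi}$.
By (\ref{eq_fs}), $\rho_N(\ev_{\xi})$ is the length of $\xi$ for the metric dual to $FS(N)$. Therefore
\begin{equation}\label{eq_sup}
\| f \|_{\infty, FS(N)} = \sup \big\{ |f(\xi)| : \ev_{\xi} \in K \big\},
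\qquad
\ban(FS(N)) \leq N^{\hm} \leq N.
\end{equation}
If $X$ is projective, $L$ is semiample and $W = R(X, L)$, then $W$ is finitely generated and $\ev : L^* \to Z$ is proper and surjective.
In this case $N^{\hm} = \ban(FS(N))$, and $\rho_N$ is finite and continuous exactly when $FS(N)$ is continuous and nowhere zero.

\section{Speed of convergence towards sup-norms}\label{sect_speed}

We prove the two parts of Theorem \ref{thm_rate} in Sections \ref{sect_gen} and \ref{sect_pos}, and construct the examples of Theorem \ref{thm_sharp} in Section \ref{sect_jets}.
In the first two subsections, $h := FS(N)$. For sections $g_i \in R_m$ we put $|g| := (\sum |g_i|_h^2)^{1/2}$, so that $h_g = h^m / |g|$.

\subsection{Division at proportional degrees}\label{sect_gen}

The aim here is to compare $N_k$ with the norm $\| f \|_{L^2}^2 := \int_X |f|_h^2 \, dV$.
The metric $h$ may be irregular, so we apply Skoda's theorem to smooth metrics built from $N_m$.

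\begin{proof}[Proof of Theorem \ref{thm_rate}a)]
Let $\Lambda_k \geq 0$ be the least number such that $\| f \|_k \leq e^{\Lambda_k} \| f \|_{L^2}$ for all $f \in R_k$. Then $E_k(N) \leq \Lambda_k$.
Fix a smooth positive metric $h_0$ on $L$ and $k_0 \in \nat$ with $k_0 c_1(L, h_0) \geq \theta$. Fix $B$ with $B^{-1} \leq (h_0/h)^{k_0} \leq B$.

Let $k$ be large, and put $m := \lfloor k/(n+3) \rfloor$ and $r := \dim R_m$.
Take an Auerbach basis $g_1, \ldots, g_r$ of $(R_m, N_m)$. This means that $\| g_i \|_m = 1$ and that all elements of the unit ball have coordinates of modulus at most $1$.
Every $s$ in the unit ball then satisfies $|s|_h \leq \sqrt{r} \, |g|$. By (\ref{eq_peak}) and $|g_i|_h \leq 1$, we obtain
\begin{equation}\label{eq_g1}
r^{-\frac{1}{2}} e^{-\delta(m)} \leq |g| \leq r^{\frac{1}{2}}.
\end{equation}

Put $a := (k - m - k_0)/m$. For large $k$ we have $n + 1 \leq a \leq n + 3$.
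Since $h_g$ is semipositive, the smooth metric $h_F := h_g^{a} h_0^{k_0}$ on $F := L^{\otimes (k-m)}$ satisfies (\ref{eq_curv}).
By Theorem \ref{thm_skoda}, any $f \in R_k$ is of the form $\sum g_i u_i$, with $u_i \in R_{k-m}$ and
\[
B^{-2} \sum_i \int_X |u_i|_h^2 \, |g|^{-2a} \, dV \leq (n+1) B^2 \int_X |f|_h^2 \, |g|^{-2a-2} \, dV.
\]
With (\ref{eq_g1}), this gives
\[
\Big( \sum_i \| u_i \|_{L^2}^2 \Big)^{\frac{1}{2}} \leq \sqrt{n+1} \, B^2 \, r^{a + \frac{1}{2}} e^{(a+1) \delta(m)} \| f \|_{L^2}.
\]
On the other hand, submultiplicativity and the Cauchy-Schwarz inequality give
\[
\| f \|_k \leq \sum_i \| u_i \|_{k-m} \leq e^{\Lambda_{k-m}} \sqrt{r} \, \Big( \sum_i \| u_i \|_{L^2}^2 \Big)^{\frac{1}{2}}.
\]
Consequently,
\[
\Lambda_k \leq \Lambda_{k-m} + (n+4) \big( \delta(m) + \log r \big) + \log \big( \sqrt{n+1} \, B^2 \big).
\]
For large $k$, we have $\log r \leq (n+1) \log m$, and the last term is at most $\log m$.
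Hence $\Lambda_k \leq \Lambda_{k-m} + (n+4)^2 (\delta(m) + \log m)$, and Lemma \ref{lem_rec} finishes the proof.
\end{proof}

\subsection{Positive metrics and localization}\label{sect_pos}

The term $\log m$ above comes from the number of sections $g_i$.
For positive $h$ we remove it by dividing only sections concentrated near one point, for which few of the $g_i$ matter.

Let $h$ be smooth with $\omega := c_1(L, h) > 0$, and take $dV$ proportional to $\omega^n$.
Embed $X$ smoothly in a Euclidean space; the distance $|x - y|$ is then comparable to the Riemannian one.
We use two known facts.
First, by Cauchy's estimates on balls of radius $k^{-1/2}$,
\begin{equation}\label{eq_bern}
\big| \, |f(x)|_h - |f(y)|_h \, \big| \leq C \sqrt{k} \, |x - y| \, \| f \|_{\infty}, \qquad f \in R_k.
\end{equation}
Second, by Ma-Marinescu \cite{MM15}, there is $c > 0$ such that the Bergman kernel of $(R_k, \| \cdot \|_{L^2})$ satisfies
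\begin{equation}\label{eq_berg}
|P_k(x, y)| \leq C k^n e^{- c \sqrt{k} |x - y|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_rate}b)]
For $y \in X$, put $\varphi_k(x) := (1 + k |x - y|^2)^{1/2}$. All constants below are independent of $y$.
The function $\varphi_k$ is $\sqrt{k}$-Lipschitz, and its complex Hessian is bounded by $C k \omega$.
We can therefore fix $a \in ]0, c]$ so small that, for large $k$ and all $a' \in [0, a]$,
\begin{equation}\label{eq_weight}
\text{the metric } h^{l} e^{a' \varphi_k} \text{ on } L^{\otimes l} \text{ has first Chern form at least } \theta \text{ whenever } l \geq k/2.
\end{equation}
For $f \in R_k$, set
\[
\| f \|_{k, y}^2 := \int_X |f|_h^2 \, e^{2 a \varphi_k} \, dV.
\]
Let $\Lambda_k \geq 0$ be the least number such that $\| f \|_k \leq e^{\Lambda_k} \| f \|_{k, y}$ for all $f \in R_k$ and $y \in X$. It is finite, since $\| f \|_{k, y} \geq \| f \|_{L^2}$.

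Let $k$ be large, $q := 2n + 4$ and $m := \lfloor k/q \rfloor$. Put
\[
\tau := \Big( 1 - \frac{1}{2q} \Big)^{\frac{1}{2}}, \qquad b := \frac{a (1 - \tau)}{n + 2}.
\]
Since $m \geq k/(2q)$, we have
\begin{equation}\label{eq_shrink}
\varphi_{k-m} \leq 1 + \tau \varphi_k.
\end{equation}

We first construct the sections to divide by.
Let $\varrho := \eta e^{-\delta(m)} k^{-1/2}$, with a small constant $\eta \in ]0, 1]$, and let $\{ x_i \}$ be a maximal $\varrho$-separated subset of $X$.
By (\ref{eq_peak}), there are $s_i \in R_m$ with $\| s_i \|_m \leq 1$ and $|s_i(x_i)|_h \geq e^{-\delta(m)}$.
We have $\| s_i \|_{\infty} \leq 1$, so by (\ref{eq_bern}) we can choose $\eta$, independently of $k$, such that $|s_i|_h \geq \frac{1}{2} e^{-\delta(m)}$ on the ball of radius $\varrho$ about $x_i$.
Put $g_i := e^{- b \varphi_k(x_i)} s_i$.

The balls of radius $\varrho$ cover $X$, and $\varphi_k$ differs from $\varphi_k(x_i)$ by at most $1$ on the $i$-th of them. The balls of radius $\varrho/2$ are disjoint and have volume at least $C^{-1} \varrho^{2n}$.
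As $\int_X e^{-2b \varphi_k} dV \leq C k^{-n}$, we get
\begin{equation}\label{eq_g2}
C^{-1} e^{-\delta(m)} e^{- b \varphi_k} \leq |g| \leq \Big( \sum_i \| g_i \|_m^2 \Big)^{\frac{1}{2}} \leq C e^{n \delta(m)}.
\end{equation}

We now apply Theorem \ref{thm_skoda} to $F := L^{\otimes (k-m)}$ with the metric
\[
h_F := h_g^{n+1} \, h^{k - (n+2) m} \, e^{a \tau \varphi_k}.
\]
Condition (\ref{eq_curv}) holds by (\ref{eq_weight}), because $k - (n+2) m \geq k/2$.
For $f \in R_k$ and $u \in R_{k-m}$, the bounds (\ref{eq_shrink}), (\ref{eq_g2}) and the identity $a\tau + (n+2) b = a$ give
\begin{align*}
|f|_{h_g h_F} &= |f|_h \, |g|^{-n-2} e^{a \tau \varphi_k} \leq C e^{(n+2) \delta(m)} |f|_h \, e^{a \varphi_k}, \\
|u|_{h_F} &= |u|_h \, |g|^{-n-1} e^{a \tau \varphi_k} \geq C^{-1} e^{-n(n+1) \delta(m)} |u|_h \, e^{a \varphi_{k-m}}.
\end{align*}
Since $\delta \geq 1$, we obtain $f = \sum g_i u_i$ with $\sum \| u_i \|_{k-m, y}^2 \leq e^{C \delta(m)} \| f \|_{k, y}^2$.
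By the Cauchy-Schwarz inequality and (\ref{eq_g2}),
\[
\| f \|_k \leq \Big( \sum_i \| g_i \|_m^2 \Big)^{\frac{1}{2}} \Big( \sum_i \| u_i \|_{k-m}^2 \Big)^{\frac{1}{2}} \leq e^{\Lambda_{k-m} + C \delta(m)} \| f \|_{k, y}.
\]
Thus $\Lambda_k \leq \Lambda_{k-m} + C \delta(m)$, and Lemma \ref{lem_rec} gives $\Lambda_k \leq C \sum_{j \leq k} \delta(j)/j$.

Finally, any $f \in R_k$ equals $\int_X f_y \, dV(y)$, where $f_y := P_k(\cdot, y) f(y) \in R_k$.
By (\ref{eq_berg}) and $a \leq c$, we have $\| f_y \|_{k, y} \leq C k^n \| f \|_{\infty}$.
Hence $E_k(N) \leq \Lambda_k + n \log k + C$. The last two terms are at most $C \sum_{j \leq k} \delta(j)/j$, since $\delta \geq 1$.
\end{proof}

\subsection{Norms built from jets and optimality}\label{sect_jets}

Both examples combine a sup-norm with a penalty on the jet at one point.
The penalty is large for some sections, but it can be avoided cheaply when one only needs a peak section.

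Let $L$ be very ample and $p \in X$. Fix a basis $x_0, \ldots, x_r$ of $R_1$ with $x_i(p) = 0$ for $i \geq 1$, such that $d(x_1/x_0)(p) \neq 0$.

\begin{proof}[Proof of Theorem \ref{thm_sharp}a)]
Put $\Delta(k) := \sum_{m \leq k} \delta(m)/m$, so that $\Delta(k) = o(k)$. Define
\[
t_{m, i} := e^{\Delta(m)} x_0^{m-1} x_i \in R_m, \qquad m \geq 1, \quad 1 \leq i \leq r.
\]
Let $h$ be the bounded metric on $L$ for which, at every point,
\begin{equation}\label{eq_h}
\max \Big\{ |x_0|_h, \; \sup_{m, i} |t_{m, i}|_h^{\frac{1}{m}} \Big\} = 1.
\end{equation}
Choose $v \in T^{1,0}_p X$ with $\partial_v (x_1/x_0) = 1$, and set
\[
\| f \|_k := \| f \|_{\infty, h} + \big| \partial_v (f / x_0^k) \big|, \qquad f \in R_k.
\]
As $|x_0(p)|_h = 1$, we have $|(f/x_0^k)(p)| \leq \| f \|_{\infty}$. So this norm is submultiplicative by the Leibniz rule.
It agrees with the sup-norm on $x_0^k$ and on sections vanishing at $p$ to order at least two.

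We claim that (\ref{eq_peak}) holds for $k \geq 2$ with $t = 2\delta(k)$.
Fix $x \in X$. If $|x_0(x)|_h = 1$, take $s = x_0^k$.
Otherwise, $\limsup_{m} |t_{m,i}(x)|_h^{1/m} \leq |x_0(x)|_h < 1$ for each $i$. The supremum in (\ref{eq_h}) is then attained, so $|t_{m, i}(x)|_h = 1$ for some $m$ and $i$.
If $m = 1$, take $s = t_{1, i}^k$.
If $m \geq 2$, then $t_{m, i} = e^{\delta(m)/m} x_0 \, t_{m-1, i}$ and $|t_{m-1, i}|_h \leq 1$. Hence
\[
|x_0(x)|_h \geq e^{- \delta(m)/m}.
\]
When $m > k/2$, the monotonicity assumptions give $\delta(m)/m \leq 2 \delta(k)/k$, and we take $s = x_0^k$.
When $m \leq k/2$, write $k = jm + l$ with $j \geq 2$ and $0 \leq l < m$, and take $s = t_{m, i}^j x_0^l$.
This section vanishes at $p$ to order at least two, so $\| s \|_k \leq 1$, and $|s(x)|_h \geq e^{-\delta(m)} \geq e^{-\delta(k)}$. The claim is proved.

By Lemma \ref{lem_ident}, $FS(N) = h$ is continuous and $D_k(N) \leq 2\delta(k)$.
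Finally, $\| t_{k, 1} \|_{\infty} \leq 1$ and $\| t_{k, 1} \|_k \geq e^{\Delta(k)}$, so $E_k(N) \geq \Delta(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}b)]
Declare $x_0, \ldots, x_r$ orthonormal, and let $h$ be the smooth positive metric with $\sum |x_i|_h^2 = 1$.
Take a holomorphic map $\psi$ from a neighborhood of the closed unit disc to $\{ x_0 \neq 0 \}$, with $\psi(0) = p$ and $\beta := ((x_1/x_0) \circ \psi)'(0) \neq 0$.
For $f \in R_k$, let $a_j(f)$ be the Taylor coefficients of $(f/x_0^k) \circ \psi$ at $0$.
There is $C_0 > 0$ with $|x_0(\psi(z))|_h \geq e^{-C_0 |z|^2}$ on the closed disc. Cauchy's estimate on the circle $|z|^2 = \min(1, j/k)$ then gives
\begin{equation}\label{eq_cauchy}
|a_j(f)| \leq \big( e^{2 C_0} \max(1, k/j) \big)^{\frac{j}{2}} \| f \|_{\infty}, \qquad j \geq 1.
\end{equation}
Put $\eta := (4 e^{2C_0} \delta(1))^{-1}$, and define $w_j \geq 0$ by
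\[
w_j^2 := \eta \sup \{ \delta(m)/m : \delta(m) \geq j \},
\]
with $w_j := 0$ if there is no such $m$. Set
\[
\| f \|_k := \max \Big\{ \| f \|_{\infty}, \; |a_0(f)| + \sum_{j \geq 1} w_j^j |a_j(f)| \Big\}.
\]

Suppose that $j > \delta(k)$. If $m$ is the least integer with $\delta(m) \geq j$, then $m > k$, and $\delta(m)/m \leq \delta(m-1)/(m-1) \leq j/k$.
Hence $w_j^2 \leq \eta \delta(1) \min(1, j/k)$, and (\ref{eq_cauchy}) gives $w_j^j |a_j(f)| \leq 2^{-j} \| f \|_{\infty}$.
So the series converges, and $\| f \|_k = \| f \|_{\infty}$ whenever $f$ vanishes at $p$ to order greater than $\delta(k)$. Also $\| x_0^k \|_k = 1$.
The sequence $w_j$ is non-increasing, so $w_{i+j}^{i+j} \leq w_i^i w_j^j$, and the norm is submultiplicative.

Let $k$ be so large that $j := \lfloor \delta(k) \rfloor + 1 \leq k/2$. We verify (\ref{eq_peak}) with $t = j \leq 2\delta(k)$.
Fix $x \in X$ and put $\tau := (1 - |x_0(x)|_h^2)^{1/2}$.
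If $\tau^2 \leq j/k$, then $|x_0^k(x)|_h \geq e^{-k\tau^2} \geq e^{-j}$.
Otherwise, choose unit vectors $y, l \in R_1$ with $y(p) = 0$, $|y(x)|_h = \tau$ and $|l(x)|_h = 1$.
The component of $y$ along $l$ has length $\tau$. So at a point where $|l|_h^2 = 1 - \sigma^2$, $\sigma \geq 0$, we have $|y|_h \leq \tau + \sigma$, and
\[
|y^j l^{k-j}|_h \leq \tau^j \exp \Big( \frac{j \sigma}{\tau} - \frac{k \sigma^2}{4} \Big) \leq \tau^j \exp \Big( \frac{j^2}{k \tau^2} \Big) \leq \tau^j e^j.
\]
The section $s = \tau^{-j} e^{-j} y^j l^{k-j}$ vanishes at $p$ to order at least $j$. It therefore has $\| s \|_k \leq 1$, while $|s(x)|_h = e^{-j}$.
By Lemma \ref{lem_ident}, $FS(N) = h$ and $D_k(N) \leq 2\delta(k)$.

For the lower bound, put $c := \min(\eta |\beta|^2, 1/\delta(1))$, and let $1 \leq m \leq ck$.
Now take $j := \lfloor \delta(m) \rfloor$, so that $\delta(m)/2 \leq j \leq k$ and $w_j^2 \geq \eta j/m$.
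The section $f = x_0^{k-j} x_1^j$ satisfies $\| f \|_{\infty} \leq (j/k)^{j/2}$ and $a_j(f) = \beta^j$. Therefore
\[
E_k(N) \geq \frac{j}{2} \log \frac{\eta |\beta|^2 k}{m} \geq \frac{\delta(m)}{4} \log \frac{ck}{m}. \qedhere
\]
\end{proof}

\section{Submultiplicative norms on linear series}\label{sect_series}

We prove Theorem \ref{thm_series} in Section \ref{sect_cheb} and Theorem \ref{thm_unif} in Section \ref{sect_unif}.
Pulling $W$ back to a resolution of singularities changes none of the norms involved, so we assume that $X$ is a manifold.

\subsection{Chebyshev transforms and relative spectra}\label{sect_cheb}

For a general linear series, some characters do not come from points of $L^*$, and $N^{\hm}$ may exceed $\ban(FS(N))$.
We first show that a single section kills all such characters.

\begin{lem}\label{lem_cond}
There is a non-zero homogeneous $\sigma \in W$ of positive degree such that each $\chi \in Z$ with $\chi(\sigma) \neq 0$ equals $\ev_{\xi}$ for some $\xi \in L^*$.
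Consequently, $N^{\hm}$ and $\ban(FS(N))$ agree on $\sigma f$ for every homogeneous $f \in W$.
\end{lem}
\begin{proof}
The elements of $W$ are meromorphic on the compact manifold $\mathbb{P}(L^* \oplus \mathcal{O}_X)$. Its field of meromorphic functions is finitely generated, cf. \cite[\S 2.2]{MMbook}, and hence so is the fraction field of $W$.
Choose a finitely generated graded subalgebra $W' \subset W$ with the same fraction field, and let $Z'$ be the corresponding affine variety.

The image of the evaluation map $\Phi : L^* \to Z'$ is Zariski dense and $\comp^*$-invariant. It is also constructible. This is Chevalley's theorem when $X$ is projective; in general, one applies the Chevalley-Remmert and Chow theorems \cite{Loj} to the graph of the meromorphic extension of $\Phi$.
So there is a non-zero homogeneous $\sigma \in W'$ of positive degree such that $U := \{ \sigma \neq 0 \} \subset Z'$ is smooth and contained in the image of $\Phi$.

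Every $w \in W$ is a rational function on $Z'$, and we claim that it is regular on $U$.
Otherwise, at a general point $z$ of its polar divisor in $U$, we could write $1/w = a/b$ with $a, b \in W'$, $a(z) = 0$ and $b(z) \neq 0$.
Evaluating the identity $b = aw$ at a point of $\Phi^{-1}(z)$ gives a contradiction.
Thus $W \subset W'[\sigma^{-1}]$.

A character $\chi$ with $\chi(\sigma) \neq 0$ is therefore determined by its restriction to $W'$. This restriction is a point $\Phi(\xi)$ of $U$, so $\chi = \ev_{\xi}$.
The last assertion follows from (\ref{eq_gelf}) and (\ref{eq_sup}).
\end{proof}

Fix a point of $X$, local coordinates $z$ centered at it, and a local frame of $L$. Order $\nat^n$ by total degree and then lexicographically.
For non-zero $f \in W_k$, let $v(f)$ be the least exponent in the Taylor expansion of $f$. We call $f$ \textit{monic} if the coefficient of $z^{v(f)}$ is $1$.
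The set $\Gamma_k := v(W_k \setminus \{0\})$ has $\dim W_k$ elements, and $\Gamma := \{ (k, \alpha) : k \geq 1, \alpha \in \Gamma_k \}$ is a semigroup.
Vanishing orders of sections grow at most linearly in the degree, cf. Siegel's lemma in \cite[\S 2.2]{MMbook}. So $|\alpha| \leq Ck$ on $\Gamma$, and the closed convex hull $\Omega$ of $\cup_k \frac{1}{k} \Gamma_k$ is compact. Let $\Omega^{\circ}$ be its relative interior.

We need two results. Both are applied in the lattice generated by $\Gamma$.

\begin{enumerate}
\item[(i)] (Kaveh-Khovanskii \cite[Theorem 1.6]{KK}.) If $Q \subset \Omega^{\circ}$ is compact, then for large $k$ every lattice point $(k, \alpha)$ with $\alpha/k \in Q$ lies in $\Gamma$.
By counting lattice points, for each $\epsilon > 0$ there is thus a compact $Q \subset \Omega^{\circ}$ such that, for large $k$, at most $\epsilon \dim W_k$ elements $\alpha \in \Gamma_k$ have $\alpha/k \notin Q$.

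\item[(ii)] (Witt Nystr\"om \cite[Theorem 1.2]{WN}.) If $F : \Gamma \to \real$ is subadditive and $F(k, \alpha) \geq -Ck$, then there is a convex, hence continuous, function $c : \Omega^{\circ} \to \real$ such that $F(k, \alpha)/k - c(\alpha/k) \to 0$ as $k \to \infty$, uniformly for $\alpha/k$ in compact subsets of $\Omega^{\circ}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_series}]
Put $S := \ban(FS(N))$. By assumption, $FS(N) \geq h_0$, so $\ban(h_0) \leq S \leq N$.
For a norm $M$ on $W_k$ and $\alpha \in \Gamma_k$, define
\[
F_M(k, \alpha) := \log \inf \big\{ M(f) : f \in W_k \text{ monic}, \; v(f) = \alpha \big\}.
\]
The function $F_N$ is subadditive on $\Gamma$. By Cauchy's estimates, $F_N \geq F_S \geq -Ck$.
Let $c$ be the function that (ii) associates with $F_N$.

We claim that
\begin{equation}\label{eq_key}
F_S(k, \alpha) \geq k \, c(\alpha/k) \qquad \text{for } (k, \alpha) \in \Gamma \text{ with } \alpha/k \in \Omega^{\circ}.
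\end{equation}
Take $\sigma$ as in Lemma \ref{lem_cond}, normalized to be monic. Let $f \in W_k$ be monic with $v(f) = \alpha$.
For $j \geq 1$, let $k_j$ and $\alpha_j$ be the degree and the least exponent of $\sigma f^j$. The points $\alpha_j/k_j$ lie in $\Omega^{\circ}$ and converge to $\alpha/k$.
Applying (ii) along the powers of the monic section $\sigma f^j$, and then Lemma \ref{lem_cond}, we get
\[
k_j \, c(\alpha_j/k_j) \leq \log N^{\hm}(\sigma f^j) = \log S(\sigma f^j) \leq \log S(\sigma) + j \log S(f).
\]
Dividing by $j$ and letting $j \to \infty$, we obtain $k \, c(\alpha/k) \leq \log S(f)$. This proves (\ref{eq_key}).

By (\ref{eq_key}) and (ii), we have $0 \leq F_N - F_S = o(k)$, uniformly for $\alpha/k$ in compact subsets of $\Omega^{\circ}$.
With $r := \dim W_k$, it follows from (i) that
\begin{equation}\label{eq_sum}
\sum_{\alpha \in \Gamma_k} \min \big\{ F_N(k, \alpha) - F_S(k, \alpha), \, k \big\} = o(kr).
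\end{equation}

We now pass to the numbers $\lambda_j := \lambda_j(S_k, N_k) \geq 0$.
By John's theorem, there are Hermitian norms $S'$, $N'$ on $W_k$ with $S' \leq S_k \leq \sqrt{r} S'$ and $N_k \leq N' \leq \sqrt{r} N_k$. Then $\lambda'_j := \lambda_j(S', N') \geq \lambda_j$.
Diagonalize $S'$ and $N'$ simultaneously. Let $N''$ be the Hermitian norm, diagonal in the same basis, obtained from $N'$ by replacing each $\lambda'_j$ with $\min(\lambda'_j, k)$. Thus $N'' \leq N'$ and $N'' \leq e^k S'$.

Fix a basis of $W_k$ consisting of one monic section for each $\alpha \in \Gamma_k$.
For a Hermitian norm $H$, the Gram-Schmidt process shows that $\sum_{\alpha} F_H(k, \alpha)$ is the logarithm of the $H$-norm of the wedge product of this basis. Hence
\begin{align*}
\sum_{j} \min(\lambda_j, k) \leq \sum_{j} \min(\lambda'_j, k) &= \sum_{\alpha} \big( F_{N''} - F_{S'} \big)(k, \alpha) \\
&\leq r \log r + \sum_{\alpha} \min \big\{ F_N(k, \alpha) - F_S(k, \alpha), \, k \big\}.
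\end{align*}
The right-hand side is $o(kr)$, by (\ref{eq_sum}) and $r = O(k^n)$. This gives the first assertion.
If $N \leq \ban(h_1)$, then $0 \leq \lambda_j \leq Ck$ for all $j$, and the second assertion follows from the first.
\end{proof}

\subsection{Uniform equivalence and finite generation}\label{sect_unif}

We use the holomorphic functional calculus in the following form, see \cite[Chapter I, \S 4]{Bourbaki}.
Let $a_1, \ldots, a_d$ be elements of a commutative unital Banach algebra $A$, and let $U \subset \comp^d$ be an open set containing their joint spectrum. Then there is a continuous unital homomorphism $\mathcal{O}(U) \to A$ sending $z_i$ to $a_i$.

\begin{proof}[Proof of Theorem \ref{thm_unif}]
Assume 1), and let $N'$ be as in 2). By Section \ref{sect_char}, $\rho_{N'} = \rho_N$.
Homogeneous generators $a_1, \ldots, a_d$ of $W$ identify $Z$ with an affine variety in $\comp^d$. Their joint spectrum in $A_{N'}$ is the polynomially convex compact set $K = \{ \rho_N \leq 1 \}$.
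Let $\epsilon > 0$. Since $\rho_N$ is continuous, $K$ has a Stein neighborhood $U \subset \comp^d$ with $\rho_N < e^{\epsilon}$ on $U \cap Z$.

As $W$ is reduced, Cartan's Theorem B shows that the restriction map $\mathcal{O}(U) \to \mathcal{O}(U \cap Z)$ is surjective, and that its kernel is generated by the polynomials vanishing on $Z$.
These polynomials are annihilated by the functional calculus. So the calculus factors through a homomorphism $\mathcal{O}(U \cap Z) \to A_{N'}$ that extends the inclusion of $W$. It is continuous by the open mapping theorem for Fr\'echet spaces.
Hence there are $C_{\epsilon} > 0$ and a compact $K' \subset U \cap Z$ such that, for all $k$ and $f \in W_k$,
\[
N'_k(f) \leq C_{\epsilon} \max_{\chi \in K'} |\chi(f)| \leq C_{\epsilon} e^{\epsilon k} \| f \|_k^{\hm}.
\]
The last inequality is (\ref{eq_gauge}). Since $N^{\hm} = (N')^{\hm} \leq N'$, we get 2).

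Conversely, suppose first that $W$ is not finitely generated.
Then $I_k := \sum_{0 < l < k} W_l W_{k-l}$ is a proper subspace of $W_k$ for infinitely many $k$. Define
\begin{equation}\label{eq_pen}
N'_k(f) := \max \Big\{ \| f \|_k, \; e^{k} \inf_{g \in I_k} \| f - g \|_k \Big\}.
\end{equation}
This norm dominates $N$ and agrees with it on products of sections of positive degree. So it is submultiplicative, and $(N')^{\hm} = N^{\hm}$.
If $f$ has minimal $N_k$-norm in a non-zero class modulo $I_k$, then $N'_k(f) = e^k \| f \|_k \geq e^k \| f \|_k^{\hm}$. So 2) fails.

Suppose now that $W$ is finitely generated, with $Z \subset \comp^d$ as above, and that $\rho_N$ is not finite and continuous.
Then there is $t > 1$ such that $\{ \rho_N \leq t \}$ is not a neighborhood of $K$ in $Z$.
Indeed, otherwise homogeneity would make $\rho_N$ upper semicontinuous wherever it is finite. In particular, it would be bounded near the origin, hence finite everywhere, and so continuous.

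Choose $\chi_j \in Z$, $j \geq 1$, with $\rho_N(\chi_j) > t$ and with distance to $K$ tending to $0$.
There are $f_j \in W_{k_j}$ with $|\chi_j(f_j)| > t^{k_j} \| f_j \|_{k_j}$. Replacing the $f_j$ by powers, we may assume that $0 =: k_0 < k_1 < k_2 < \cdots$.
The sets $K_j := K \cup \{ \chi_i : i \geq j \}$ are compact and decrease to $K$. Define
\[
N'_k(f) := \max_{\chi \in K_j} |\chi(f)| \qquad \text{for } f \in W_k, \quad k_{j-1} < k \leq k_j.
\]
This is a norm, since it dominates $N^{\hm}$. It is submultiplicative, since the $K_j$ decrease.
By (\ref{eq_gelf}), $(N')^{\hm} = N^{\hm}$. But $N'_{k_j}(f_j) \geq t^{k_j} \| f_j \|^{\hm}_{k_j}$ for all $j$, so 2) fails again.
\end{proof}

\begin{rem}\label{rem_upper}
Let $W$ be not finitely generated, and let $N$ be as in Theorem \ref{thm_series}. Replace $e^k$ by $\exp(k^{n+2})$ in (\ref{eq_pen}).
The resulting submultiplicative norm $N' \geq N$ has $FS(N') = FS(N)$, and $\lambda_1(\ban_k(FS(N)), N'_k) \geq k^{n+2}$ for infinitely many $k$.
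Since $\dim W_k = O(k^n)$, it is not $p$-equivalent to $\ban(FS(N'))$ for any $p$.
\end{rem}

\end{document}
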